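\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{stheorem}{Theorem}
\newtheorem{slemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Ber}{\mathrm{Ber}}
\newcommand{\tv}{\mathtt{TV}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\E}{\mathbf{E}}
\DeclareMathOperator{\wrank}{wrank}
\DeclareMathOperator{\rank}{rank}
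\DeclareMathOperator{\supp}{supp}

\title{An Elementary Proof of the Sampling Lower Bound\\ for Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit a question from the complexity of distributions: how well can
polynomials $P_1,\dots,P_n\colon\F_2^m\to\F_2$ of degree $d$, evaluated at one
uniformly random point, imitate $n$ independent coins of bias $1/3$?
Khodabandeh and Shinkar proved that the total variation distance is $1-o_n(1)$
for every fixed $d$, with concrete rates for $d=1,2,3$. Zhong improved this to
$1-\exp(-\Omega_d(n))$. Both proofs need the fact that a single polynomial of
degree $d$ accepts with probability bounded away from $1/3$, and this fact was
obtained from the bias-versus-rank theorem of Kaufman and Lovett together with
polynomial regularization.

We give a short, self-contained proof of the bound $1-\exp(-\Omega_d(n))$, for
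$1/3$ and for every other non-dyadic bias, that uses neither tool. The new part
is an elementary proof of the single-polynomial statement. It restricts the
input to smaller and smaller affine subspaces, lowering the degree while keeping
the limiting acceptance probability non-dyadic. It relies only on Parseval's
identity and the minimum distance of Reed--Muller codes.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Background and previous work}

A sampling lower bound says that no algorithm from a given class can turn fair
random bits into something close to a given target distribution. Viola
\cite{Vio12} began the systematic study of such bounds. They are now known for
small-depth circuits \cite{LV11,BIL12}, decision forests \cite{Vio23,FLRS23},
and local functions \cite{KOW24}, among other models.

Khodabandeh and Shinkar \cite{KS26} considered samplers whose output bits are
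polynomials of constant degree $d$ over $\F_2$, in any number of variables.
Their main theorem is that the output of such a sampler has distance $1-o_n(1)$
from $\Ber(1/3)^{\otimes n}$. For $d=1,2,3$ they bound the $o_n(1)$ term by
\begin{equation}\label{eq:ks-rates}
\exp(-\Omega(n)),\qquad
\exp\bigl(-\Omega(\log n/\log\log n)\bigr),\qquad
\exp\bigl(-\Omega(\sqrt{\log\log n})\bigr),
\end{equation}
respectively. Concurrently, Byramji, Kane, Morris, and Ostuni \cite{BKMO26}
obtained distance $1-o(1)$ for a different explicit target.

The proof in \cite{KS26} has two parts. The first is a \emph{gap theorem}: the
acceptance probability of one polynomial of degree $d$ differs from $1/3$ by at
least some $\delta_d>0$. The second amplifies this gap over $n$ coordinates by
a sunflower regularization. Zhong \cite{Zho26} replaced the second part by a
short argument with random affine cubes, which gives distance
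$1-\exp(-\Omega_d(n))$. This is the simplest earlier proof we know, and it
quotes the gap theorem from \cite{KS26}.

The remaining difficulty is therefore in the gap theorem. It cannot be
bypassed: if one polynomial accepted with probability $1/3\pm o(1/n)$, then $n$
copies on disjoint variables would sample the target with error $o(1)$. The gap
theorem was first proved by Lovett \cite{Lov09}, as a statement on the weights
of Reed--Muller codes. His proof and those in \cite{KS26} for general $d$
combine the regularization lemma of Green and Tao \cite{GT09} with the theorem
of Kaufman and Lovett \cite{KL08} that biased polynomials have low rank.
Khodabandeh and Shinkar remark that they know of no elementary proof.

\subsection{This work}

We give an elementary proof of the gap theorem, and with it a complete proof of
the exponential lower bound in about three pages
(Sections~\ref{sec:reduction}--\ref{sec:main}). The two theorems are known, and
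the contribution is the proof. We use no bias-versus-rank theorem, no regular
factors, no sunflowers, and no classification of quadratic or cubic
polynomials. Everything we assume is a textbook fact listed in
Section~\ref{sec:prelims}.

The saving comes from asking for less structure. The earlier proofs
\emph{compute} a biased polynomial from a few polynomials of lower degree, and
then make these jointly equidistributed. We only ask for a few polynomials of
lower degree such that the degree of the given one \emph{drops} on every affine
subspace where they are constant. If no such polynomials exist, then this very
failure supplies the subspaces we need to lower the degree directly. We also
deal with auxiliary polynomials one at a time, so their joint distribution
never comes up.

Several ingredients have precedents. The amplification in
Section~\ref{sec:main} is Zhong's argument, with a coupling and Hoeffding's
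lemma in place of his change of measure and relative entropy. Passing to
subsequences of polynomials follows \cite[Appendix~A]{KS26}. In
Claim~\ref{claim:good}, the decoupling of two subspaces by conditions of lower
degree goes back to Brauer \cite{Bra45}. The idea of perturbing a linear map so
as to change one top coefficient was suggested to us by the embedding theorem
of Blatter, Draisma, and Rupniewski \cite{BDR22}, and is related to the
universality of high-rank polynomials \cite{KZ19}. Our weak rank is in the
spirit of Mili\'cevi\'c's weak inverse theorem for multilinear forms
\cite{Mil19}. We use no result from these papers.

\subsection{Organization of the paper}

Section~\ref{sec:results} states the results and outlines the argument, and
Section~\ref{sec:prelims} collects notation and standard facts.
Section~\ref{sec:reduction} proves the degree reduction lemma. We deduce the
gap theorem in Section~\ref{sec:gap} and the sampling lower bound in
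Section~\ref{sec:main}.

\section{Our results}\label{sec:results}

A real number is \emph{dyadic} if it equals $a/2^b$ for some integers $a,b$.
A \emph{flat} is a nonempty affine subspace. A \emph{degree-$d$ distribution}
$\cP=(P_1,\dots,P_n)$ is the law of $\cP(X)=(P_1(X),\dots,P_n(X))$, where $X$
is uniform in $\F_2^m$, each $P_i$ has degree at most $d$, and $m$ is
arbitrary.

\subsection{The gap for a single polynomial}

\begin{stheorem}[Gap theorem; formal version in Theorem~\ref{thm:gap}]
Acceptance probabilities of polynomials of degree at most $d$ cannot converge
to a non-dyadic number.
\end{stheorem}

Suppose they did. We will restrict the polynomials to flats on which they are
constant, in such a way that the acceptance probabilities still have a
non-dyadic limit. This is absurd, since the limit must then be $0$ or $1$.

For the induction we separate the two roles of the polynomial. We follow the
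mean of an \emph{arbitrary} bounded function $f$ while making a polynomial $Q$
constant. If $Q$ is linear, it cuts the space into two halves. The average of
two dyadic numbers is dyadic, so one of the halves keeps a non-dyadic limit.
This is the only place where non-dyadicity matters. Higher degrees are handled
by the following dichotomy.

\subsection{Degree reduction lemma}

\begin{slemma}[Degree reduction; formal version in Lemma~\ref{lem:reduction}]
Let $Q$ have degree $d\ge2$, and let $f$ be bounded. At least one of the
following holds.
\begin{enumerate}
\item[(a)] There are boundedly many polynomials of degree below $d$ such that
the degree of $Q$ drops on every flat where all of them are constant.
\item[(b)] There is a flat on which the degree of $Q$ drops and the mean of $f$
is almost unchanged.
\end{enumerate}
\end{slemma}

In case (a), induction makes the auxiliary polynomials constant one after
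another. So in both cases we can lower the degree of $Q$.

To prove the lemma, start with a random flat of bounded dimension, which
approximates the mean of $f$. If (a) fails, we can adjust its directions to
delete the monomials of degree $d$ from the restriction of $Q$, one by one. The
adjustments are invisible to the large Fourier coefficients of $f$, so the new
flat still approximates the mean.

\subsection{Lower bounds against polynomial distributions of every degree}

\begin{stheorem}[Degree-$d$ distributions; formal version in
Theorem~\ref{thm:main}]
For every $d$ there is $c_d>0$ such that, for all $n$, every degree-$d$
distribution $\cP$ on $\{0,1\}^n$ satisfies
$\|\cP-\Ber(1/3)^{\otimes n}\|_\tv\ge1-\exp(-c_dn)$.
\end{stheorem}

This contains the main theorem of \cite{KS26}, including all three rates in
\eqref{eq:ks-rates}. The deduction from the gap theorem follows \cite{Zho26}.
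On every flat, each output bit has mean far from $1/3$. For pairwise
independent samples from the target, it is exponentially unlikely that all $n$
empirical means are far from $1/3$. But a sampler that overlaps noticeably with
the target agrees with such samples on a whole random flat with noticeable
probability.

\subsection{Open problems}

\begin{itemize}
\item Our proof of the gap theorem is a compactness argument and supplies no
numerical value for the gap. How quickly does the gap at $1/3$ decay with $d$?
\item Lovett's theorem holds over every prime field, whereas
Claim~\ref{claim:good} uses that monomials over $\F_2$ are multilinear. Is
there an equally short proof over $\F_p$?
\end{itemize}

\section{Preliminaries}\label{sec:prelims}

\subsection{Polynomials and flats}

Throughout, $G$ is a finite-dimensional vector space over $\F_2$. We identify a
function $\F_2^k\to\F_2$ with its multilinear polynomial, and write
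$t^S=\prod_{i\in S}t_i$. The coefficient of $t^S$ in a polynomial $R$ is
$\sum_{t:\,\supp(t)\subseteq S}R(t)$. We write $\E_Uf$ for the mean of $f$ on a
set $U$, reading values in $\F_2$ as the real numbers $0$ and $1$.

Composition with an affine map does not increase degree. Hence degree is well
defined for functions on a flat, and every flat may be identified with a vector
space. If a flat $U$ is the image of an affine map $\phi\colon\F_2^k\to G$,
injective or not, then $\deg(Q|_U)=\deg(Q\circ\phi)$ and
$\E_Uf=\E_tf(\phi(t))$.

\begin{fact}\label{fact:derivative}
If $\deg Q\le d$, where $d\ge1$, then $D_hQ(x):=Q(x+h)+Q(x)$ has degree at most
$d-1$. Consequently, for a linear map $A\colon\F_2^k\to G$ and $y\in G$, the
polynomials $Q(y+At)$ and $Q(At)$ in $t$ have the same monomials of degree $d$.
\end{fact}

\begin{fact}[Minimum distance of Reed--Muller codes]\label{fact:rm}
A polynomial of degree at most $D$ that is not identically zero on a flat is
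nonzero on at least a $2^{-D}$ fraction of that flat.
\end{fact}

Indeed, a monomial of largest degree survives every assignment to the variables
outside it.

\subsection{Fourier analysis and probability}

For $g\colon G\to\R$ and a linear form $\xi\colon G\to\F_2$, let
$\hat g(\xi)=\E_xg(x)(-1)^{\xi(x)}$. We have
\begin{equation}\label{eq:parseval}
\E_xg(x)g(x+h)=\sum_\xi\hat g(\xi)^2(-1)^{\xi(h)}.
\end{equation}
The case $h=0$ is Parseval's identity $\|g\|_2^2:=\E_xg(x)^2=\sum_\xi\hat g(\xi)^2$.

Two distributions at total variation distance $1-\alpha$ have a coupling in
which they agree with probability $\alpha$. Hoeffding's lemma \cite{Hoe63}
states that a random variable $W$ with mean zero and values in an interval of
length $1$ satisfies $\E\exp(\lambda W)\le\exp(\lambda^2/8)$ for all real
$\lambda$. Here and below $\exp(x)=e^x$.

\section{Degree reduction lemma}\label{sec:reduction}

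\begin{definition}[Weak rank]
Let $d\ge2$ and let $Q\colon G\to\F_2$ have degree at most $d$. Polynomials
$R_1,\dots,R_s$ of degree at most $d-1$ \emph{control} $Q$ if
$\deg(Q|_U)\le d-1$ for every flat $U$ on which all the $R_i$ are constant.
The \emph{weak rank} $\wrank_d(Q)$ is the least $s\ge0$ for which such
polynomials exist.
\end{definition}

The weak rank is finite, because the coordinate functions control $Q$.

\begin{lemma}[Degree reduction]\label{lem:reduction}
For every $d\ge2$ and $\eps>0$ there is $s=s(d,\eps)$ with the following
property. If $Q\colon G\to\F_2$ has degree at most $d$ and $\wrank_d(Q)>s$,
then for every $f\colon G\to[0,1]$ there is a flat $U\subseteq G$ with
\[
\deg(Q|_U)\le d-1\qquad\text{and}\qquad\bigl|\E\nolimits_Uf-\E\nolimits_Gf\bigr|\le\eps.
\]
\end{lemma}

\begin{proof}
Choose $k\ge1$ with $2^{-k}\le\eps^2/2$, and set
\[
C=2^{d2^k},\qquad\eta=\frac{\eps^2}{2C},\qquad s=2^k+\eta^{-2}.
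\]
Let $g=f-\E_Gf$ and $\Sigma=\{\xi:|\hat g(\xi)|\ge\eta\}$. Since $\hat g(0)=0$
and $|g|\le1$, we have $0\notin\Sigma$ and, by Parseval,
$|\Sigma|\le\eta^{-2}$.

Call a linear map $A\colon\F_2^k\to G$ \emph{good} if $\deg(Q\circ A)\le d-1$.
Put two linear maps $A,A'$ in the same \emph{class} if $\xi\circ A=\xi\circ A'$
for all $\xi\in\Sigma$.

\begin{claim}\label{claim:good}
In every class, at least a $1/C$ fraction of the maps are good.
\end{claim}

Assume the claim for now. Draw a uniformly random linear map $A_0$, and let $A$
be a uniformly random good map in the class of $A_0$. Then
$\Pr[A=a]\le C\Pr[A_0=a]$ for every linear map $a$.

Fix $t\ne0$ and let $\mu(h)=|G|\cdot\Pr[At=h]$, so that
$\hat\mu(\xi)=\E_A(-1)^{\xi(At)}$. The vector $A_0t$ is uniform in $G$. It
follows that $0\le\mu\le C$. It also follows that $\hat\mu(\xi)=0$ for
$\xi\in\Sigma$, because then $\xi(At)=\xi(A_0t)$ and $\xi\neq0$. For a uniform
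$x\in G$ independent of $A$, identity \eqref{eq:parseval} and Cauchy--Schwarz
give
\[
\E_{x,A}g(x)g(x+At)=\sum_{\xi\notin\Sigma}\hat g(\xi)^2\hat\mu(\xi)
\le\eta\sum_\xi|\hat g(\xi)|\,|\hat\mu(\xi)|
\le\eta\|g\|_2\|\mu\|_2\le\eta C.
\]
For $t=0$ the left side is at most $1$. Expanding the square and shifting $x$,
we obtain
\[
\E_{x,A}\Bigl(\E_tg(x+At)\Bigr)^2=\E_t\E_{x,A}g(x)g(x+At)\le2^{-k}+\eta C\le\eps^2.
\]
So some $x$ and some good $A$ satisfy $|\E_tg(x+At)|\le\eps$. Take
$U=\{x+At:t\in\F_2^k\}$. By Fact~\ref{fact:derivative}, $\deg(Q|_U)\le d-1$.
\end{proof}

It remains to prove the claim.

\begin{proof}[Proof of Claim~\ref{claim:good}]
We first show that each class contains a good map. Choose $A$ in the class so
that $Q\circ A$ has as few monomials of degree $d$ as possible, and suppose
that $t^S$ is such a monomial.

The derivatives $D_{At}Q$ for $t\in\F_2^k$, together with the forms in
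$\Sigma$, are at most $s$ polynomials of degree at most $d-1$. They do not
control $Q$. Hence there is a flat $V$ on which all of them are constant and
$\deg(Q|_V)=d$. Choose affine coordinates on $V$ and a monomial of degree $d$
in $Q|_V$. Substitute the variables $(t_i)_{i\in S}$ for the variables of this
monomial, and $0$ for the other coordinates. This gives an affine map
$t\mapsto y+Bt$ from $\F_2^k$ into $V$, with $B$ linear, such that
\[
Q(y+Bt)=t^S+(\text{terms of degree less than }d).
\]
For each $t$, both $y$ and $y+Bt$ lie in $V$. Thus $\xi(Bt)=0$ for all
$\xi\in\Sigma$, and $A+B$ is in the class of $A$. Likewise
$D_{At}Q(y+Bt)=D_{At}Q(y)$, which says that
\[
Q(y+At+Bt)=Q(y+At)+Q(y+Bt)+Q(y)\qquad\text{for all }t\in\F_2^k.
\]
Compare the terms of degree $d$, using Fact~\ref{fact:derivative}. Those of
$Q\circ(A+B)$ are exactly those of $Q\circ A$ with $t^S$ deleted. This
contradicts the choice of $A$, so $A$ is good.

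Now let $A$ vary. For $|S|=d$, the coefficient of $t^S$ in $Q\circ A$ is
$c_S(A)=\sum_{t:\,\supp(t)\subseteq S}Q(At)$, a polynomial of degree at most
$d$ in the entries of $A$. The indicator of the good maps is
$\prod_{|S|=d}(1+c_S(A))$, which has degree at most $d2^k$. Each class is a
flat in the space of linear maps, and we have just seen that the indicator does
not vanish identically on it. Fact~\ref{fact:rm} finishes the proof.
\end{proof}

\section{One polynomial's distance from a non-dyadic coin}\label{sec:gap}

\begin{theorem}[Gap theorem]\label{thm:gap}
For every $d\in\N$ and every non-dyadic $\rho\in(0,1)$ there is
$\delta=\delta_{d,\rho}>0$ such that, for all $m$, every
$P\colon\F_2^m\to\F_2$ of degree at most $d$ satisfies
$|\Pr_X[P(X)=1]-\rho|\ge\delta$.
\end{theorem}

Fix arbitrary functions $f_j\colon G_j\to[0,1]$ for $j\in\N$. We consider
sequences of flats $U_j\subseteq G_j$, indexed by an infinite subset of $\N$.
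Such a sequence is \emph{non-dyadic} if the means $\E_{U_j}f_j$ converge to a
non-dyadic number. To \emph{shrink} a sequence is to pass to an infinite
subsequence and replace each flat by a flat contained in it.

\begin{proposition}\label{prop:freeze}
Let $(U_j)$ be a non-dyadic sequence, and let $Q_j\colon U_j\to\F_2$ have
degree at most $d$. Then $(U_j)$ can be shrunk to a non-dyadic sequence
$(U_j')$, possibly with a different limit, such that $Q_j$ is constant on
$U'_j$ for every $j$.
\end{proposition}

\begin{proof}
We use induction on $d$.

Suppose $d\le1$. Let $U_j^0$ and $U_j^1$ be the two level sets of $Q_j$, which
are flats of equal size. If $Q_j$ is constant, let both be $U_j$ instead. In
either case
\[
\E\nolimits_{U_j}f_j=\tfrac12\bigl(\E\nolimits_{U_j^0}f_j+\E\nolimits_{U_j^1}f_j\bigr).
\]
Pass to a subsequence on which both means on the right converge. The average of
their limits is non-dyadic, so one of the two limits is non-dyadic. Keep the
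corresponding flats.

Suppose $d\ge2$. It suffices to shrink to a non-dyadic sequence on which every
$Q_j$ has degree at most $d-1$, since the induction hypothesis then applies.
After passing to a subsequence, we are in one of two cases.

\paragraph{Case 1 ($\wrank_d(Q_j)=s$ for all $j$).}
Let $R_{j,1},\dots,R_{j,s}$ control $Q_j$. They have degree at most $d-1$.
Apply the induction hypothesis $s$ times in succession, the $i$th time to the
restrictions of $(R_{j,i})_j$ to the current flats. We reach a non-dyadic
sequence of flats on which all the $R_{j,i}$ are constant. On these flats,
$Q_j$ has degree at most $d-1$.

\paragraph{Case 2 ($\wrank_d(Q_j)\to\infty$).}
Choose indices $j_1<j_2<\cdots$ with $\wrank_d(Q_{j_i})>s(d,1/i)$.
Lemma~\ref{lem:reduction} gives a flat inside $U_{j_i}$ on which $Q_{j_i}$ has
degree at most $d-1$ and the mean of $f_{j_i}$ changes by at most $1/i$. The
limit of the means is unchanged, so the new sequence is non-dyadic.
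\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
If the theorem fails, there are polynomials $P_j\colon G_j\to\F_2$ of degree at
most $d$ whose means converge to $\rho$. Apply Proposition~\ref{prop:freeze}
with $U_j=G_j$ and $f_j=Q_j=P_j$. On the resulting flats the mean of $P_j$ is
$0$ or $1$, and yet these means converge to a non-dyadic number. This is a
contradiction.
\end{proof}

\section{Lower bound against degree $d$ distributions}\label{sec:main}

We now amplify the gap by the affine-cube argument of Zhong \cite{Zho26}.

\begin{theorem}[Degree-$d$ distributions]\label{thm:main}
Let $\rho\in(0,1)$ be non-dyadic, and let $\delta=\delta_{d,\rho}$ be as in
Theorem~\ref{thm:gap}. Every degree-$d$ distribution $\cP=(P_1,\dots,P_n)$
satisfies
\[
\|\cP-\Ber(\rho)^{\otimes n}\|_\tv\ge1-\exp(-\delta^6n/8).
\]
\end{theorem}

\begin{proof}
Write the distance as $1-\alpha$. There is a pair $(X,Y)$ with $X$ uniform in
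$\F_2^m$, $Y\sim\Ber(\rho)^{\otimes n}$, and $\Pr[Y=\cP(X)]=\alpha$: couple $Y$
with an output of $\cP$, and let $X$ be a uniform preimage of that output. Put
$w(x)=\Pr[Y=\cP(x)\mid X=x]$, so that $\E_xw(x)=\alpha$.

Choose $K=2^k$ with $2/\delta^2\le K\le4/\delta^2$. Draw $x\in\F_2^m$ and a
linear map $A\colon\F_2^k\to\F_2^m$ uniformly and independently. Given $x$ and
$A$, draw $Y_t$ from the law of $Y$ conditioned on $X=x+At$, independently for
each $t\in\F_2^k$. The points $x+At$ are uniform and pairwise independent.
Therefore the $Y_t$ are pairwise independent samples from
$\Ber(\rho)^{\otimes n}$. We estimate in two ways the probability of the event
\[
\cE=\{\,Y_t=\cP(x+At)\text{ for all }t\in\F_2^k\,\}.
\]

\paragraph{Lower bound.}
We have $\Pr[\cE]=p_k$, where $p_\ell=\E_{x,A}\prod_{t\in\F_2^\ell}w(x+At)$ and
$A$ ranges over the linear maps $\F_2^\ell\to\F_2^m$. Clearly $p_0=\alpha$. If
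$h$ is one more uniform direction, then $x$ and $x+h$ are independent and
uniform, so
\[
p_{\ell+1}=\E_A\Bigl(\E_x\prod_{t\in\F_2^\ell}w(x+At)\Bigr)^2\ge p_\ell^2.
\]
Hence $\Pr[\cE]\ge\alpha^K$.

\paragraph{Upper bound.}
Let $Z_t=Y_t-(\rho,\dots,\rho)\in[-1,1]^n$, and let $M$ be the average of
$\langle Z_t,Z_{t'}\rangle$ over all pairs $t\ne t'$. Each function
$t\mapsto P_i(x+At)$ has degree at most $d$. So when $\cE$ occurs,
Theorem~\ref{thm:gap} shows that every coordinate of $\frac1K\sum_tZ_t$ has
absolute value at least $\delta$. In the Euclidean norm this gives
\[
\delta^2n\le\Bigl\|\frac1K\sum_tZ_t\Bigr\|^2\le\frac nK+\Bigl(1-\frac1K\Bigr)M,
\]
and therefore $M\ge\delta^2n/2$.

For $t\ne t'$, the inner product $\langle Z_t,Z_{t'}\rangle$ is a sum of $n$
independent terms of mean zero. Each lies between $-\rho(1-\rho)$ and
$\max\{\rho,1-\rho\}^2$, an interval of length at most $1$. Convexity of $\exp$
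and Hoeffding's lemma give $\E\exp(\lambda M)\le\exp(\lambda^2n/8)$. By
Markov's inequality with $\lambda=2\delta^2$,
\[
\Pr[\cE]\le\Pr[M\ge\delta^2n/2]\le\exp(-\delta^4n/2).
\]

\paragraph{Combining the two bounds.}
We conclude that $\alpha\le\exp(-\delta^4n/(2K))\le\exp(-\delta^6n/8)$.
\end{proof}

\begin{remark}
A Boolean function of $r$ polynomials of degree $d$ has degree at most $rd$.
As noted in \cite{Zho26}, the theorem therefore also gives distance
$1-\exp(-\Omega_{d,r,\rho}(n))$ for the distributions of bounded $\rank_d$
studied in \cite{KS26}.
\end{remark}

\end{document}
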